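\documentclass[aps,prd,12pt,nopreprintnumbers,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical temperature and order of the transition for the Hosotani
mechanism in a color-singlet plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the color-singlet one-loop potential of the Wilson line
in a plasma of gauge bosons and adjoint fermions, for all simple gauge groups
and all dimensions $D\ge5$. We prove that the projection raises the temperature
$T_c$ of symmetry restoration at every finite volume $V$, and that for $SU(2)$
it is a strictly decreasing function of $V$. In a large volume the transition
is first order and is shifted by a term proportional to $1/V$. In a small
volume, for simply laced groups, the transition is instead continuous, and
$T_c^{D-1}$ grows as $V^{-1}\ln(1/V)$ with a coefficient fixed by the Coxeter
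number. For $SU(2)$ an intermediate phase appears, whose order parameter is
obtained explicitly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A symmetry that is broken in the vacuum is often recovered in a hot medium
\cite{DJ}, and the temperature and the order of the transition control its
cosmological consequences. In gauge-Higgs unification \cite{HIL} the order
parameter is a Wilson line around an extra dimension, and its potential is
generated by loops. This is the Hosotani mechanism \cite{Hosotani}. Its thermal
behavior in an infinite volume has been examined by many authors
\cite{Shiraishi,HH1,MT,PS,ST,KT}. In particular, Ho and Hosotani found a
first-order transition for periodic matter fields \cite{HH1}.

A finite lump of non-Abelian plasma may be required in addition to be a color
singlet. The constraint is imposed by a group integration \cite{RT,EGR,GMPZ}.
In models of the quark-gluon plasma it moves the transition to a higher
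temperature, by an amount that has been fitted to a power of the volume
\cite{SSG,LA,SBG}.

Kan, Kobayashi and Shiraishi \cite{KKS} brought the two subjects together. They
evaluated the projected potential numerically for $SU(2)$ in five dimensions
with one, two and three adjoint fermions, and observed that the critical
temperature rises as the volume shrinks. They located the transition by equating
the potential at the Wilson line phases $\theta=0$ and $\theta=\pi$, and left
larger groups as an open problem. We know of no later treatment of this model.

Here we analyze the same model for an arbitrary simple group, any number of
adjoint fermions and any $D\ge5$, without truncating the mode sums. The rise of
the critical temperature is proved, and its asymptotic laws are found at both
ends of the critical line, the small-volume one for simply laced groups such as
$SU(N)$, $SO(2N)$ and $E_6$. We also find that the projection changes the order
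of the transition. In a sufficiently small volume the Wilson line phase goes to
zero continuously, and the criterion of Ref.~\cite{KKS} no longer gives the
critical temperature.

The plan of the paper is as follows. Section~\ref{sec2} defines the model and
gives two representations of its partition function. Section~\ref{sec3} contains
the results that hold at every volume. Large and small volumes are treated in
Secs.~\ref{sec4} and~\ref{sec5}, and Sec.~\ref{sec6} discusses the scope of the
results. Two technical derivations are placed in the appendices.

\section{The projected partition function for a simple gauge group}
\label{sec2}

The space is $R^{D-2}\otimes S^1$ with $D\ge5$. The circle has length $L$, and
the plasma occupies a $(D-2)$-dimensional volume $V$ at temperature $T=1/\beta$.
The gauge group $G$ is compact and simple. There are $N_a\ge1$ massless adjoint
fermions, and all fields are periodic on the circle. We write
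\begin{equation}
b=D-2\,,\qquad f=2^{[D/2]}N_a>b\,,\qquad c_D=\frac{\Gamma(D/2)}{\pi^{D/2}}\,,
\end{equation}
and introduce the dimensionless variables
\begin{equation}
\tau=LT\,,\qquad v=\frac{V}{L^{D-2}}\,,\qquad
\kappa=2c_DVLT^{D-1}=2c_Dv\,\tau^{D-1}\,.
\end{equation}

The Wilson line $\theta$ and the projection variable $\psi$ lie in the Cartan
subalgebra. For a root $\alpha$ we put $\theta_\alpha=(\alpha,\theta)$ and
$\psi_\alpha=(\alpha,\psi)$. Sums and products over $\alpha$ run over the $m$
positive roots unless stated otherwise. Points whose components agree modulo
$2\pi$ for all roots are identified. Thus $\theta=0$ stands for every center
element, and it is the only point at which $G$ is unbroken. The normalized Haar
measure is $d\mu(\psi)\propto\prod_\alpha4\sin^2(\psi_\alpha/2)\,d\psi$.

Each positive root contributes to the one-loop determinant in the same way as
the charged components in Eqs.~(3.7) and (3.8) of Ref.~\cite{KKS}; see also
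Refs.~\cite{HH2,ST}. Apart from a factor independent of $\theta$, the projected
partition function is therefore
\begin{equation}
Z(\theta)=\int d\mu(\psi)\,e^{\kappa S(\theta,\psi)}\,,\qquad
S(\theta,\psi)=\sum_\alpha s(\theta_\alpha,\psi_\alpha)\,,
\label{Z}
\end{equation}
where
\begin{equation}
s(\varphi,x)=\frac12\sum_{(n,k)\ne(0,0)}
\frac{[b-(-1)^nf]\cos k\varphi\,\cos nx}{(n^2+\tau^2k^2)^{D/2}}\,.
\label{s}
\end{equation}
For $D\ge5$ this series can be differentiated twice term by term, so $s$ is
$C^2$. The effective potential is ${\cal V}=-(\beta VL)^{-1}\ln Z$, and a vacuum
is a global minimum of ${\cal V}$. We define $T_c(V)=\tau_c/L$ as the lowest
temperature at which $\theta=0$ is a vacuum.

The first representation uses Jacobi's theta function \cite{AS},
\begin{equation}
\vartheta(x;t)=\sum_ne^{-n^2t}\cos nx
=\prod_{j\ge1}(1-e^{-2jt})\left(1+2e^{-(2j-1)t}\cos x+e^{-(4j-2)t}\right).
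\label{theta}
\end{equation}
It is positive and strictly decreasing in $x\in[0,\pi]$. As $t$ grows,
$\vartheta(0;t)$ falls from $\infty$ to $1$ and $\vartheta(\pi;t)$ rises from
$0$ to $1$. Consequently
\begin{equation}
w(x;t)=b\,\vartheta(x;t)-f\,\vartheta(\pi-x;t)
\end{equation}
is strictly decreasing in $x\in[0,\pi]$, with $w(\pi;t)<0$. Moreover, $w(0;t)$
falls strictly from $\infty$ to $b-f<0$ as $t$ grows. Exponentiating the
denominator of (\ref{s}), we have
\begin{equation}
s(\varphi,x)=\frac1{2\Gamma(D/2)}\int_0^\infty dt\,t^{D/2-1}
\left[\vartheta(\varphi;\tau^2t)\,w(x;t)-(b-f)\right],
\label{srep}
\end{equation}
and
\begin{align}
\Delta(\varphi,x)&\equiv s(0,x)-s(\varphi,x)\nonumber\\
&=\frac{\tau^{-D}}{2\Gamma(D/2)}\int_0^\infty dt\,t^{D/2-1}
\left[\vartheta(0;t)-\vartheta(\varphi;t)\right]w(x;t/\tau^2)\,.
\label{Delta}
\end{align}
Let $\hat\Delta=\Delta/(1-\cos\varphi)$, extended continuously to $\varphi=0$.
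These formulas show that {\it both $s(\varphi,x)$ and $\hat\Delta(\varphi,x)$
are strictly decreasing in $x\in[0,\pi]$}, and that $\hat\Delta(\varphi,\pi)<0$.

The second representation separates the terms with $k=0$. Define
\begin{align}
u(x)&=\sum_{n\ge1}\frac{[b-(-1)^nf](1-\cos nx)}{n^D}\,,\qquad
U(\psi)=\sum_\alpha u(\psi_\alpha)\,,\label{u}\\
P_k(x)&=\frac1{2\pi}\sum_n\frac{\cos nx}{[1+n^2/(\tau k)^2]^{D/2}}\,.
\end{align}
The function $u$ is a positive mixture of the functions $w(0;t)-w(x;t)$, so it
increases strictly on $[0,\pi]$. Similarly $P_k$ is a positive mixture of theta
functions, so it is positive and decreasing on $[0,\pi]$. It is the probability
density of $\xi/(\tau k)$ modulo $2\pi$, where $\xi$ is a real random variable
with
\begin{equation}
\mathbb E\,e^{iy\xi}=(1+y^2)^{-D/2}\,,\qquad \mathbb E\,\xi^2=D\,.
\label{xi}
\end{equation}
Then $\kappa S=\mbox{const}-\kappa U(\psi)+Y(\theta,\psi)$, where
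\begin{equation}
Y=\lambda\sum_\alpha\sum_{k\ge1}\frac{\cos k\theta_\alpha}{k^D}
\left[bP_k(\psi_\alpha)-fP_k(\psi_\alpha-\pi)\right],\qquad
\lambda=\frac{4\pi c_Dv}{\tau}\,.
\label{Y}
\end{equation}

In what follows $C$ denotes constants that depend only on $G$, $D$ and $N_a$.
When $\tau$ is bounded below by such a constant, $P_k\le P_k(0)\le C\tau k$.
Using $1-\cos k\varphi\le k^2(1-\cos\varphi)$ and $D\ge5$, we obtain for
$X\equiv Y(0,\psi)-Y(\theta,\psi)$
\begin{equation}
|Y|\le Cv\,,\qquad |X|\le Cv\,q\,,\qquad
q\equiv\sum_\alpha(1-\cos\theta_\alpha)\,.
\label{bounds}
\end{equation}
We write $\langle\cdot\rangle_U$ and $\langle\cdot\rangle_\theta$ for the
normalized averages over $\psi$ with the weights $d\mu\,e^{-\kappa U}$ and
$d\mu\,e^{\kappa S(\theta,\psi)}$, respectively.

\section{The critical temperature at an arbitrary volume}
\label{sec3}

We begin with the infinite volume. Since $S$ is maximal at $\psi=0$, the
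potential tends to ${\cal V}_\infty$ with
\begin{equation}
{\cal V}_\infty(\theta)-{\cal V}_\infty(0)
=2c_DT^D\sum_\alpha\Delta(\theta_\alpha,0)\,.
\end{equation}
By (\ref{Delta}), $\tau^D\Delta(\pi,0)$ increases strictly with $\tau$, from a
negative value to $+\infty$. Hence the equation
\begin{equation}
\Delta(\pi,0)=\sum_{k\ {\rm odd}}\sum_n
\frac{b-(-1)^nf}{(n^2+\tau^2k^2)^{D/2}}=0
\label{tinf}
\end{equation}
has exactly one root $\tau_\infty=LT_\infty$. At this root
$\Delta'\equiv\partial_\tau\Delta(\pi,0)>0$.

To control the other values of $\varphi$, we count sign changes, as in the
theory of total positivity \cite{Karlin}. Write $\Delta(\pi,0)=\int\omega(t)dt$
according to (\ref{Delta}). The integrand $\omega$ changes sign once, from
positive to negative, at some $t_*$. We show in Appendix~\ref{appA} that for
$0\le\varphi<\pi$ the positive ratio
\begin{equation}
r(\varphi;t)=\frac{\vartheta(0;t)-\vartheta(\varphi;t)}
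{(1-\cos\varphi)[\vartheta(0;t)-\vartheta(\pi;t)]}
\label{r}
\end{equation}
is nonincreasing in $t$ and not constant. It follows that
\[
\hat\Delta(\varphi,0)-r(\varphi;t_*)\Delta(\pi,0)
=\int dt\,\omega(t)\left[r(\varphi;t)-r(\varphi;t_*)\right]>0\,,
\]
and therefore
\begin{equation}
\hat\Delta(\varphi,0)>0\qquad(0\le\varphi<\pi,\ \tau\ge\tau_\infty)\,.
\label{pos}
\end{equation}

Let ${\cal I}$ be the finite set of points $\theta\ne0$ with all
$\theta_\alpha\in\{0,\pi\}$. It contains $\pi$ times any fundamental coweight.
For $\tau<\tau_\infty$ the points of ${\cal I}$ lie lower than $\theta=0$. For
$\tau>\tau_\infty$ the only vacuum is $\theta=0$, and at $\tau_\infty$ the set
of vacua is ${\cal I}\cup\{0\}$. This recovers the first-order transition of
Ref.~\cite{HH1}, and shows that $T_\infty$ does not depend on $G$.

We now keep $V$ finite. From (\ref{Z}),
\[
\frac{Z(\theta)}{Z(0)}=\Bigl\langle\exp\Bigl[-\kappa\sum_\alpha
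\Delta(\theta_\alpha,\psi_\alpha)\Bigr]\Bigr\rangle_0\,.
\]
Since $\Delta(\varphi,x)<\Delta(\varphi,0)$ whenever $\varphi$ and $x$ are both
nonzero, we obtain
\begin{equation}
{\cal V}(\theta)-{\cal V}(0)<{\cal V}_\infty(\theta)-{\cal V}_\infty(0)
\qquad(\theta\ne0)\,.
\label{ineq}
\end{equation}
The projection thus favors every broken configuration at every temperature.
Taking $\theta\in{\cal I}$, we see that $\theta=0$ is not a vacuum for
$T\le T_\infty$.

The symmetry is nevertheless restored at high temperature. The mean value
theorem gives $e^{Y(0,\psi)}-e^{Y(\theta,\psi)}=Xe^{\tilde Y}$ with
$|\tilde Y|\le Cv$. Keeping only $k=1$ in the bosonic part of $X$, we find that
$Z(0)-Z(\theta)$ is at least a positive multiple of
\begin{equation}
\sum_\alpha(1-\cos\theta_\alpha)\Bigl[e^{-Cv}b\langle P_1(\psi_\alpha)\rangle_U
-e^{Cv}f\zeta(D-2)\sup_k\langle P_k(\psi_\alpha-\pi)\rangle_U\Bigr].
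\label{high}
\end{equation}
Let $\tau\to\infty$ at fixed $v$. Then $\psi$ is of order
$\kappa^{-1/2}=o(1/\tau)$, so $\langle P_1\rangle_U\to\infty$. The second term
stays bounded. Indeed, $P_k(x-\pi)\le1/\pi$ for $|x|\le\pi/2$ by monotonicity
and normalization, while the density of $\psi_\alpha$ tends uniformly to zero on
$\pi/2\le|x|\le\pi$. Hence (\ref{high}) is eventually positive for all
$\theta\ne0$. The temperatures at which $\theta=0$ is a vacuum form a closed
set, so {\it for every simple group and every finite volume}
\begin{equation}
T_\infty<T_c(V)<\infty\,.
\label{res1}
\end{equation}

For $SU(2)$ we can also compare two finite volumes. There is one root, and we
write $\theta$ and $x$ for $\theta_\alpha$ and $\psi_\alpha$. The quantity
$[Z(0)-Z(\theta)]/(1-\cos\theta)$ is a positive multiple of
\begin{equation}
H(\theta,\kappa)=\int_0^\pi dx\,\sin^2\frac x2\,\hat\Delta(\theta,x)
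\int_0^1dy\,e^{\kappa[(1-y)s(0,x)+y\,s(\theta,x)]}\,.
\label{H}
\end{equation}
Suppose that $\theta=0$ is a vacuum at $(T,V)$, so that $H\ge0$ on $[0,\pi]$.
Fix $\theta$. Since $\hat\Delta(\theta,x)$ is decreasing and is negative at
$x=\pi$, it must vanish at a single point $x_*\in(0,\pi)$. There
$s(0,x_*)=s(\theta,x_*)\equiv s_*$.

Both $s(0,x)$ and $s(\theta,x)$ are decreasing in $x$. The square bracket in
(\ref{H}) therefore exceeds $s_*$ where $\hat\Delta>0$, and is smaller than
$s_*$ where $\hat\Delta<0$. It follows that $e^{-\kappa s_*}H$ increases
strictly with $\kappa$ at fixed $\tau$. At the same temperature and any $V'>V$
we then have $H>0$ on all of $[0,\pi]$. By compactness this remains true at
slightly lower temperatures. Thus, {\it for $SU(2)$ the critical temperature is
strictly decreasing in the volume},
\begin{equation}
T_c(V')<T_c(V)\qquad(V'>V)\,.
\label{res2}
\end{equation}
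This proves the behavior observed numerically in Ref.~\cite{KKS}, for all
$D\ge5$ and all $N_a$.

\section{The first-order transition in a large volume}
\label{sec4}

For $v\to\infty$ the projection integral becomes Gaussian, as it does for the
quark-gluon plasma \cite{EGR,GMPZ}. Put $a(\varphi)=-\partial_x^2s(\varphi,0)$.
Since $\partial_x^2w(0;t)<0$, Eq.~(\ref{srep}) shows that $a(\varphi)>0$ and
$a(\pi)<a(0)$. Laplace's method gives, uniformly in $\theta$ and in $\tau$ near
$\tau_\infty$,
\begin{equation}
\ln\frac{Z(\theta)}{Z(0)}=-\kappa\sum_\alpha\Delta(\theta_\alpha,0)
+\ln\frac{J(\theta)}{J(0)}+o(1)\,,
\label{lap}
\end{equation}
where the following integral is over the Cartan subalgebra:
\begin{equation}
J(\theta)=\int dx\,\prod_\alpha x_\alpha^2\,
\exp\Bigl[-\frac12\sum_\alpha a(\theta_\alpha)x_\alpha^2\Bigr].
\end{equation}

A neighborhood of $\theta=0$ needs separate care. With derivatives taken in
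$\theta$,
\[
\kappa^{-1}\partial_i\partial_j\ln Z=\langle\partial_i\partial_jS\rangle_\theta
+\kappa\,{\rm Cov}_\theta(\partial_iS,\partial_jS)\,.
\]
Because $S$ is $C^2$ and even in $\psi$, we have
$\partial_iS(\theta,\psi)-\partial_iS(\theta,0)=o(|\psi|)$. The covariance term
therefore tends to zero, and the Hessian of ${\cal V}$ converges uniformly to
that of ${\cal V}_\infty$. By (\ref{pos}) the latter is positive definite at
$\theta=0$. Hence there is a fixed neighborhood ${\cal N}$ of $0$ in which
$\theta=0$ is the only minimum of ${\cal V}$, for all large $v$ and all $\tau$
near $\tau_\infty$.

Now set $\tau=\tau_\infty+y/(2c_Dv\tau_\infty^{D-1})$ with bounded $y\ge0$.
At $\tau_\infty$ the sum in (\ref{lap}) is nonnegative, and outside ${\cal N}$
it vanishes only on ${\cal I}$. The maximum of (\ref{lap}) outside ${\cal N}$
therefore converges, uniformly in $y$, to
\[
\max_{\theta\in{\cal I}}\Bigl[\ln\frac{J(\theta)}{J(0)}
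-y\,\nu(\theta)\Delta'\Bigr],
\]
where $\nu(\theta)$ is the number of positive roots with $\theta_\alpha=\pi$.
This function of $y$ decreases strictly and is positive at $y=0$. Its zero gives
\begin{equation}
\frac{T_c}{T_\infty}=1+\frac{1}{2c_D\tau_\infty^D\Delta'\,v}
\max_{\theta\in{\cal I}}\frac{\ln[J(\theta)/J(0)]}{\nu(\theta)}+o(1/v)\,,
\label{res3}
\end{equation}
with $J$ evaluated at $\tau_\infty$. For $SU(2)$ the maximum equals
$\frac32\ln[a(0)/a(\pi)]$. Just below $T_c$ every vacuum lies outside
${\cal N}$, so {\it the transition is first order in all sufficiently large
volumes}. The power $1/V$ is the usual one for a first-order transition
\cite{BL}.

\section{The continuous transition in a small volume}
\label{sec5}

In this section $G$ is simply laced, with $(\alpha,\alpha)=2$ and Coxeter number
$h$. Thus $h=N$ for $SU(N)$, $h=2N-2$ for $SO(2N)$, and $h=12,18,30$ for
$E_6,E_7,E_8$. By (\ref{res1}) it is enough to consider $\tau\ge\tau_\infty$.

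All roots are related by the Weyl group, so the positive numbers
\begin{equation}
A_k=b\,\langle P_k(\psi_\gamma)\rangle_0\,,\qquad
B_k=f\,\langle P_k(\psi_\gamma-\pi)\rangle_0
\end{equation}
do not depend on the root $\gamma$. We have
$Z(\theta)/Z(0)=\langle e^{-X}\rangle_0$, and $|1-e^{-X}-X|\le X^2$ for
$|X|\le1$. For small $v$ the bounds (\ref{bounds}) then give
\begin{equation}
\frac1\lambda\Bigl[1-\frac{Z(\theta)}{Z(0)}\Bigr]
=\sum_\alpha\sum_{k\ge1}\frac{A_k-B_k}{k^D}(1-\cos k\theta_\alpha)
+O\Bigl(v\,q^2\sup_k(A_k+B_k)\Bigr).
\label{exp}
\end{equation}
In particular, the Hessian of ${\cal V}$ at $\theta=0$ is a positive definite
matrix times
\begin{equation}
M=\sum_{k\ge1}\frac{A_k-B_k}{k^{D-2}}\,.
\end{equation}

We first show that $\tau_c$ diverges as $v\to0$. Let $W$ be the Weyl group and
$\varrho$ the Weyl vector. By Weyl's denominator formula,
$|W|\int d\mu\,e^{in\psi_\gamma}$ is the sum of ${\rm sgn}(p)\,{\rm sgn}(p')$
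over the pairs $p,p'\in W$ with $p\varrho-p'\varrho=n\gamma$. The vectors
$p\varrho$ and $p'\varrho$ have equal length. For $n\ne0$ they must therefore be
mirror images in the hyperplane $\gamma^\perp$, and then the sign is $-1$. Hence
$\int d\mu\cos n\psi_\gamma\le0$ for $n\ne0$, and
\begin{equation}
\int d\mu\,P_k(\psi_\gamma)\le\int d\mu\,P_k(\psi_\gamma-\pi)\,.
\end{equation}
If $\tau\le\tau_0$ and $v\to0$, the weight of $\langle\cdot\rangle_0$ relative
to $d\mu$ tends uniformly to one. Since $b<f$, we get $A_k<B_k$ for all $k$.
Thus, for every fixed $\tau_0$ and all sufficiently small $v$,
\begin{equation}
M<0\qquad(\tau_\infty\le\tau\le\tau_0)\,.
\label{low}
\end{equation}

At large $\tau$ the function $P_k$ is sharply peaked. The bosons then probe the
distribution of $\psi_\gamma$ near $0$, and the fermions probe it near $\pi$.
Write the probability density of $\psi_\gamma$ under $\langle\cdot\rangle_U$ as
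$4\sin^2(x/2)\,\sigma(x)$, where $\sigma$ depends on $T$ and $V$ only through
$\kappa$. Its value at $\pi$ is governed by
\[
E=\min\{U(\psi):\psi_\gamma=\pi\}\,.
\]

This minimum can be found exactly. From (\ref{u}),
\begin{equation}
u(x)+u(\pi-x)=u(\pi)-2^{1-D}(f-b)\sum_{j\ge1}\frac{1-\cos2jx}{j^D}\,.
\label{pair}
\end{equation}
The last sum is largest precisely at $x=\pm\pi/2$, as follows from (\ref{F})
below. The identity $\sum(\alpha,\gamma)^2=4h$, summed over all roots
\cite{Bourbaki}, shows that $2h-4$ roots satisfy $(\alpha,\gamma)=1$. They form
$h-2$ pairs $\{\alpha,\gamma-\alpha\}$, and when $\psi_\gamma=\pi$ each pair
contributes (\ref{pair}) to $U$. The roots orthogonal to $\gamma$ contribute a
nonnegative amount. All these contributions are minimized simultaneously at
$\psi=\pi\gamma/2$. Therefore $E=u(\pi)+2(h-2)u(\pi/2)$, that is,
\begin{equation}
E=2(1-2^{-D})\zeta(D)\left[(h-1)(b+f)-2^{1-D}(h-2)(f-b)\right].
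\label{E}
\end{equation}

Two estimates are derived in Appendix~\ref{appB}. The first is
\begin{equation}
\frac{\sigma(0)}{\sigma(\pi)}=K\kappa^{4-2h}e^{\kappa E}[1+o(1)]
\qquad(\kappa\to\infty)\,,
\label{ratio}
\end{equation}
where the constant $K>0$ is given in (\ref{K}), and $K=1$ for $SU(2)$. The
second holds for small $v$, large $\tau$ and $\kappa E\le3\ln\tau$:
\begin{equation}
A_k=\frac{zB}{k^2}(1+\epsilon_k)\,,\qquad B_k=B(1+\epsilon_k')\,,\qquad
|\epsilon_k|,|\epsilon_k'|\le C\Bigl[v+\frac{(\ln\tau)^m}{\tau}\Bigr],
\label{AB}
\end{equation}
where
\begin{equation}
B=4f\sigma(\pi)\,,\qquad z=\frac{bD}{4f\tau^2}\frac{\sigma(0)}{\sigma(\pi)}\,.
\end{equation}
The extra factor $1/k^2$ in $A_k$ comes from the double zero of the Haar measure
at $\psi_\gamma=0$. It is this factor that changes the order of the transition.

Choose $\tau_0$ large and then $v$ small, so that (\ref{low}) holds, the errors
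in (\ref{AB}) are below $1/100$ for $\tau\ge\tau_0$, and $z<1$ at $\tau_0$.
Raise $\tau$ at fixed $v$. The quantity $\kappa E$ first reaches $3\ln\tau$ at a
point $\tau_2$, which diverges as $v\to0$. There (\ref{ratio}) makes $z$ of
order $\tau_2(\ln\tau_2)^{4-2h}$, which is large. So $z$ first reaches $3$ at
some $\tau_1<\tau_2$, and $M>0$ at $\tau_1$.

On $[\tau_0,\tau_1]$, Eq.~(\ref{AB}) gives $B_k-A_k\ge B/5$ for every $k\ge2$.
The difference $k^2(1-\cos\varphi)-(1-\cos k\varphi)$ is nonnegative, and for
$k=2$ it equals $2(1-\cos\varphi)^2$. Inserting these facts in (\ref{exp}), and
using $\sum_\alpha(1-\cos\theta_\alpha)^2\ge q^2/m$, we obtain
\begin{equation}
\frac1\lambda\Bigl[1-\frac{Z(\theta)}{Z(0)}\Bigr]
\ge Mq+B\Bigl(\frac{2^{1-D}}{5m}-Cv\Bigr)q^2
\label{key}
\end{equation}
for all $\theta$. For small $v$ the coefficient of $q^2$ is positive. Thus
$\theta=0$ is the only vacuum when $M\ge0$, whereas it is unstable when $M<0$.

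It follows that $\tau_c$ is the first zero of $M$. At $T_c$ the curvature at the
origin vanishes and the origin is the only vacuum. By continuity of $Z$, every
vacuum tends to $\theta=0$ as $T$ rises to $T_c$. We conclude that {\it for
every simply laced group the transition is continuous in all sufficiently small
volumes}.

Since $\tau_c\to\infty$ as $v\to0$, the errors in (\ref{AB}) vanish at $\tau_c$,
and $M=0$ gives $z\to\zeta(D-2)/\zeta(D)$. This forces
$\sigma(0)/\sigma(\pi)\to\infty$, and hence $\kappa\to\infty$. With
$\kappa_c=2c_DVLT_c^{D-1}$, Eq.~(\ref{ratio}) yields the critical line
\begin{equation}
K\kappa_c^{4-2h}e^{\kappa_cE}
=\frac{4f\,\zeta(D-2)}{bD\,\zeta(D)}\,(LT_c)^2\,[1+o(1)]\,.
\label{res4}
\end{equation}
Put $\ell=\ln(L^{D-2}/V)$. Taking the logarithm of (\ref{res4}) and using
$(D-1)\ln\tau_c=\ell+\ln\kappa_c+O(1)$, we arrive at
\begin{equation}
T_c^{D-1}=\frac{\ell+[(D-1)(h-2)+1]\ln\ell+O(1)}{(D-1)\,c_DE\,VL}\,.
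\label{res5}
\end{equation}
For $SU(2)$ and $D=5$, the case of Ref.~\cite{KKS}, this reads
\begin{equation}
T_c^4=\frac{16\pi^2\,[\ell+\ln\ell+O(1)]}{93\,\zeta(5)\,(3+4N_a)\,VL}\,.
\end{equation}

For $SU(2)$ the broken side of the transition can be described as well. Here
$z=bD\,e^{\kappa E}/(4f\tau^2)$ exactly. Let $v\to0$ and $\tau\to\infty$ with
$z$ fixed. By (\ref{AB}), the expression (\ref{exp}) divided by $B$ converges
uniformly to
\begin{equation}
\Phi_z(\theta)=\sum_{k\ge1}\Bigl(\frac z{k^{D+2}}-\frac1{k^D}\Bigr)
(1-\cos k\theta)\,.
\end{equation}
Introduce, for $0<\theta<\pi$,
\begin{equation}
F_j(\theta)=\sum_{k\ge1}\frac{\sin k\theta}{k^j}
=\frac{\sin\theta}{2\Gamma(j)}\int_0^\infty
\frac{t^{j-1}\,dt}{\cosh t-\cos\theta}>0\,.
\label{F}
\end{equation}
Then $\Phi_z'=F_{D+1}\,(z-R)$ with $R=F_{D-1}/F_{D+1}$. Up to a constant factor,
$1/R$ is the mean of $t^2$ with the weight $t^{D-2}/(\cosh t-\cos\theta)$. For
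$\theta'>\theta$ the ratio of the weight at $\theta'$ to that at $\theta$
increases strictly with $t$. Hence $R$ decreases strictly between its limits
\begin{equation}
R(0)=\frac{\zeta(D-2)}{\zeta(D)}\,,\qquad
R(\pi)=\frac{1-2^{3-D}}{1-2^{1-D}}\,R(0)\,.
\end{equation}
The function $\Phi_z$ therefore has a unique minimum on $[0,\pi]$, and the
vacuum converges to
\begin{equation}
\theta=\begin{cases}
\pi\,, & z\le R(\pi)\,,\\
R^{-1}(z)\,, & R(\pi)<z<R(0)\,,\\
0\,, & z\ge R(0)\,.
\end{cases}
\label{res6}
\end{equation}

{\it An intermediate phase with $0<\theta<\pi$ thus separates the two phases of
Ref.~\cite{KKS}.} At fixed $V$ we have
$d\ln z/d\ln T=(D-1)\kappa E-2\simeq2\ell$. The relative width of this phase in
temperature is then $\ln[R(0)/R(\pi)]/(2\ell)$ to leading order, which is
$\ln(5/4)/(2\ell)$ for $D=5$. Since $\Phi_z(\pi)=\int_0^\pi F_{D+1}(z-R)\,d\theta$,
the condition ${\cal V}(0)={\cal V}(\pi)$ is met strictly inside the
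intermediate phase. At that temperature neither $0$ nor $\pi$ is a vacuum.

\section{Discussion}
\label{sec6}

We have shown that the color-singlet projection raises the critical temperature
for every simple group, Eq.~(\ref{res1}), and does so monotonically for $SU(2)$,
Eq.~(\ref{res2}). The two ends of the critical line are given by (\ref{res3})
and, for simply laced groups, by (\ref{res4}). The transition is first order at
the former end and continuous at the latter. The two-minimum picture of
Ref.~\cite{KKS} is therefore correct in a large volume, but it cannot hold along
the whole line.

These are statements about the one-loop model (\ref{Z}), in which $\theta$ is a
background field and momenta are continuous. On the small-volume critical line
$VT^{D-2}\to0$. In an actual cavity the discreteness of the spectrum would then
be important, and fluctuations of $\theta$ would round the transition. The
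inequality (\ref{ineq}) does not depend on the continuum approximation. Any
gapped spectrum, with or without masses, only multiplies the bosonic and
fermionic terms in (\ref{Delta}) by positive functions of $t$, and this
preserves the monotonicity in $x$.

Following Ref.~\cite{KKS}, we have also kept the Haar measure of $G$ in broken
backgrounds. One could instead project on zero Cartan charges, which corresponds
to a flat measure. The proofs of (\ref{res1}) and (\ref{res2}) then go through
unchanged. For $SU(2)$ the argument of Appendix~\ref{appB} gives
$A_k/B_k\to(b/f)e^{\kappa u(\pi)}$ for all $k$, so that
$\kappa_cu(\pi)\to\ln(f/b)$. The power $T_c\propto V^{-1/(D-1)}$ is thus common
to both prescriptions. The logarithm in (\ref{res5}) and the limiting profile
(\ref{res6}) are specific to the singlet measure.

Several questions remain. We have not located the volume at which the order
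changes, nor excluded a reentrant broken phase above $T_c$. The monotonicity
(\ref{res2}) for groups of higher rank, and the small-volume limit for groups
with two root lengths, are also left open.

\appendix

\section{Monotonicity of a ratio of theta functions}
\label{appA}

Put $y=1+\cos\varphi$ and $e_j=1/[\cosh((2j-1)t)-1]$. The product (\ref{theta})
gives $\vartheta(\varphi;t)=\vartheta(\pi;t)\,\Pi(y)$ with
$\Pi(y)=\prod_j(1+e_jy)$. Therefore
\begin{equation}
(1-\cos\varphi)\,r(\varphi;t)=1-\frac{\Pi(y)-1}{\Pi(2)-1}\,.
\label{A1}
\end{equation}
Let $\Pi_j$ be the product with its $j$th factor removed. Then
\begin{equation}
\frac{\partial}{\partial e_j}\ln[\Pi(y)-1]
=\Bigl[e_j+\frac{1-1/\Pi_j(y)}{y}\Bigr]^{-1}.
\label{A2}
\end{equation}
The function $1/\Pi_j$ is strictly log-convex, hence strictly convex, and it
equals one at $y=0$. So $(1-1/\Pi_j)/y$ decreases strictly, and (\ref{A2})
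increases strictly with $y$. For $0<y<2$ the fraction in (\ref{A1}) is therefore
strictly decreasing in each $e_j$. Each $e_j$ decreases with $t$, so
$r(\varphi;t)$ is strictly decreasing in $t$ for $0<\varphi<\pi$.

The limit $r(0;t)=\sum_kk^2e^{-k^2t}/[\vartheta(0;t)-\vartheta(\pi;t)]$ is then
nonincreasing. It is not constant, because it diverges as $t\to0$.

\section{Estimates for the distribution of the projection angle}
\label{appB}

Take $\gamma$ positive and put
$\Lambda(\psi)=\prod_{\alpha\ne\gamma}4\sin^2(\psi_\alpha/2)$. With a
normalization $N_\kappa$ independent of $x$,
\begin{equation}
\sigma(x)=\frac1{N_\kappa}\int_{\psi_\gamma=x}\Lambda\,e^{-\kappa U}\,.
\end{equation}
For $SU(2)$ the slice is a point, and $\sigma(0)/\sigma(\pi)=e^{\kappa E}$
exactly. For higher rank we apply Laplace's method, noting that
\[
u''(0)>0\,,\qquad
u''(\pi/2)=2^{2-D}(f-b)(1-2^{3-D})\zeta(D-2)>0\,.
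\]

On the slice $\psi_\gamma=0$, the only minimum of $U$ is $\psi=0$. It is
nondegenerate, and $\Lambda$ vanishes there to order $2(m-1)$.

On the slice $\psi_\gamma=\pi$, the minima are the points with $\psi_\alpha=0$
for $\alpha\perp\gamma$ and $\psi_\alpha=\pm\pi/2$ for $(\alpha,\gamma)=1$, as
seen in Sec.~\ref{sec5}. Their number $n_*$ is finite, and they all have the
same positive definite Hessian. At each of them $2h-4$ factors of $\Lambda$
equal $2$, and the other factors vanish quadratically.

The two integrals thus differ by the factor $\kappa^{4-2h}e^{\kappa E}$. This
proves (\ref{ratio}), with
\begin{equation}
K=\frac{\displaystyle\int_{\gamma^\perp}dx\prod_{\alpha\ne\gamma}x_\alpha^2\,
\exp\Bigl[-\frac{u''(0)}2\sum_\alpha x_\alpha^2\Bigr]}
{\displaystyle n_*4^{h-2}\int_{\gamma^\perp}dx\prod_{\alpha\perp\gamma}x_\alpha^2\,
\exp\Bigl[-\frac{u''(0)}2\sum_{\alpha\perp\gamma}x_\alpha^2
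-\frac{u''(\pi/2)}2\sum_{(\alpha,\gamma)=1}x_\alpha^2\Bigr]}\,.
\label{K}
\end{equation}
The last sum includes roots of either sign. For $SU(3)$, for example, $n_*=2$
and $K=\frac3{32}\,u''(\pi/2)^{1/2}\,u''(0)^{-5/2}$.

The same Laplace estimates show that, for $x_0=0,\pi$ and all $\kappa\ge0$,
\[
\int_{\psi_\gamma=x_0}e^{-\kappa U}\le C(1+\kappa)^{m-1}N_\kappa\,\sigma(x_0)\,.
\]
The translation $\psi\to\psi+y\gamma/2$ maps the slice at $x_0$ to that at
$x_0+y$, and it changes $U$ and $\Lambda$ by at most $C|y|$. Hence, for all real
$y$,
\begin{equation}
\Bigl|\frac{\sigma(x_0+y)}{\sigma(x_0)}-1\Bigr|
\le C(1+\kappa)^m|y|\,e^{C\kappa|y|}\,.
\label{lip}
\end{equation}

By the definition of $\xi$,
\begin{equation}
\langle P_k(\psi_\gamma-x_0)\rangle_U
=\mathbb E\Bigl[4\sin^2\frac{x_0+y}2\,\sigma(x_0+y)\Bigr],\qquad
y=\frac\xi{\tau k}\,.
\end{equation}
If $\kappa E\le3\ln\tau$ and $\tau$ is large, the exponential in (\ref{lip}) is
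at most $e^{|\xi|/2}$. By (\ref{xi}), $\mathbb E\,e^{a\xi}=(1-a^2)^{-D/2}$ for
$|a|<1$, so all the moments $\mathbb E\,|\xi|^je^{|\xi|/2}$ are finite. Using
$4\sin^2(y/2)=y^2+O(y^4)$ and $4\cos^2(y/2)=4+O(y^2)$, we find, uniformly in $k$,
\begin{align}
\langle P_k(\psi_\gamma)\rangle_U&=\frac{D\,\sigma(0)}{\tau^2k^2}
\Bigl[1+O\Bigl(\frac{(\ln\tau)^m}\tau\Bigr)\Bigr],\\
\langle P_k(\psi_\gamma-\pi)\rangle_U&=4\sigma(\pi)
\Bigl[1+O\Bigl(\frac{(\ln\tau)^m}\tau\Bigr)\Bigr].
\end{align}
Finally, $P_k$ is positive and $|Y|\le Cv$. Replacing $\langle\cdot\rangle_U$ by
$\langle\cdot\rangle_0$ therefore changes each average only by a factor
$1+O(v)$. This proves (\ref{AB}).

\begin{thebibliography}{99}

\bibitem{DJ} L.~Dolan and R.~Jackiw, Phys. Rev. {\bf D9} (1974) 3320.

\bibitem{HIL} H.~Hatanaka, T.~Inami and C.~S.~Lim,
Mod. Phys. Lett. {\bf A13} (1998) 2601.

\bibitem{Hosotani} Y.~Hosotani, Phys. Lett. {\bf B126} (1983) 309.

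\bibitem{Shiraishi} K.~Shiraishi, Z. Phys. {\bf C35} (1987) 37.

\bibitem{HH1} C.-L.~Ho and Y.~Hosotani, Nucl. Phys. {\bf B345} (1990) 445.

\bibitem{MT} N.~Maru and K.~Takenaga, Phys. Rev. {\bf D72} (2005) 046003.

\bibitem{PS} G.~Panico and M.~Serone, JHEP {\bf 0505} (2005) 024.

\bibitem{ST} M.~Sakamoto and K.~Takenaga, Phys. Rev. {\bf D76} (2007) 085016.

\bibitem{KT} K.~Kashiwa and Y.~Tanizaki, arXiv:1403.2265.

\bibitem{RT} K.~Redlich and L.~Turko, Z. Phys. {\bf C5} (1980) 201.

\bibitem{EGR} H.-T.~Elze, W.~Greiner and J.~Rafelski,
Phys. Lett. {\bf B124} (1983) 515.

\bibitem{GMPZ} M.~I.~Gorenstein, O.~A.~Mogilevsky, V.~K.~Petrov and
G.~M.~Zinovjev, Z. Phys. {\bf C18} (1983) 13.

\bibitem{SSG} C.~Spieles, H.~St\"ocker and C.~Greiner,
Phys. Rev. {\bf C57} (1998) 908.

\bibitem{LA} M.~Ladrem and A.~Ait-El-Djoudi, Eur. Phys. J. {\bf C44} (2005) 257.

\bibitem{SBG} C.~Spieles, M.~Bleicher and C.~Greiner, arXiv:1908.05927.

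\bibitem{KKS} N.~Kan, K.~Kobayashi and K.~Shiraishi,
``Hosotani mechanism in the `color'-singlet plasma'', arXiv:2103.15264.

\bibitem{HH2} J.~E.~Hetrick and C.-L.~Ho, Phys. Rev. {\bf D40} (1989) 4085.

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun,
{\it Handbook of Mathematical Functions} (Dover, New York, 1972).

\bibitem{Karlin} S.~Karlin, {\it Total Positivity}, Vol.~I
(Stanford University Press, Stanford, 1968).

\bibitem{BL} K.~Binder and D.~P.~Landau, Phys. Rev. {\bf B30} (1984) 1477.

\bibitem{Bourbaki} N.~Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 4--6}
(Springer, Berlin, 2002), Chap.~VI, \S1.11.

\end{thebibliography}

\end{document}
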